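\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of Gastel's existence theorem\\ for Yang-Mills joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The sphere $S^{m_1+m_2+1}$ is swept out by the quarter circles between two
orthogonal subspheres $S^{m_1}$ and $S^{m_2}$. If a geometric object is
assembled from homogeneous objects on these subspheres, with coefficients
depending only on arc length, its field equations become ordinary differential
equations with singular endpoints. Smith \cite{Sm} used this \emph{join
construction} to find harmonic maps. The sharp ``damping conditions'' for his
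equation are due to Ding \cite{Di} and to Pettinati and Ratto \cite{PR}; see
also the book \cite{ER}.

Gastel \cite{Ga} carried the construction over to Yang-Mills connections. From
two ``Yang-Mills eigenmaps'' he derives a boundary value problem for two
coupled equations. His main result \cite[Theorem~1]{Ga} says that under two
damping conditions (D1) and (D2) this problem has a solution which represents a
Yang-Mills connection. His proof is the only one we know of. It computes the
Yang-Mills equations of the ansatz, minimizes the reduced energy in
$W^{1,2}\cap L^4$, excludes constant minimizers by quoting Ding's analysis of a
singular quadratic form, and finds the boundary values from the asymptotics of
the minimizer.

We give a proof which needs none of these steps. It treats the analytic and the
geometric content of the theorem independently.
\begin{itemize}
\item The boundary value problem is solvable for \emph{all} positive real
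parameters satisfying (D1) and (D2), whether or not they come from maps. Each
damping condition says that a quadratic polynomial is positive on an interval,
and this yields an explicit subsolution. A solution is then trapped between the
subsolutions and the constant $1$.
\item Every non-flat Yang-Mills eigenmap is linear. The required connection can
therefore be written down, and it is visibly smooth.
\end{itemize}
The second statement corrects \cite{Ga}, where the higher standard minimal
immersions of spheres are listed as Yang-Mills eigenmaps. We check directly
that they are not, and that the conclusion of the theorem fails for them. So no
valid case of the theorem is lost.

Our tools are classical. The variable $\log\tan t$ comes from the harmonic map
problem and also appears in \cite{Ga}; comparison arguments for the scalar join
equation go back to \cite{Sm}, \cite{PR}. Solving a truncated problem between
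sub- and supersolutions is a standard method \cite{DH}, also for systems of
competing species \cite{Pao}, and explicit barriers on the line are common in
the study of travelling and forced waves, see e.g.\ \cite{CGG}. What we add are
the barrier of Lemma~\ref{barrier} and the rigidity statement of
Proposition~\ref{rigid}. Beyond basic Riemannian geometry, we quote only the
theorems of Schauder and Arzel\`a-Ascoli and the first eigenspace of the round
sphere. No result of \cite{Ga} is used.

\textbf{Section 2} determines the non-flat eigenmaps, and \textbf{Section 3}
describes their joins. In \textbf{Section 4} we solve the boundary value
problem and obtain the theorem. The two examples in \textbf{Section 5} are not
part of the proof.

\section{Yang-Mills eigenmaps}

All spheres have radius one. For vectors $y,z$ we put
$(y\wedge z)Y:=\ip zY y-\ip yY z$. Let $h:S^m\to S^n$ be smooth. We write
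$\nabla$ for Levi-Civita connections and their pull-backs. Given an orthonormal
basis $e_1,\dots,e_m$ at a point of $S^m$, we abbreviate
\[
  h_u:=dh(e_u),\qquad h_{uv}:=(\nabla dh)(e_u,e_v)=h_{vu},\qquad
  \tau:=\sum_u h_{uu}.
\]
The curvature of $h^*TS^n$ is $F_{uv}=h_u\wedge h_v$, and so
\begin{equation}\label{div}
  \sum_u(\nabla_uF)_{uv}=\tau\wedge h_v+\sum_u h_u\wedge h_{uv}.
\end{equation}
The connection is Yang-Mills if and only if this vanishes for all $v$. The
following notion is \cite[Definition~1]{Ga}.

\begin{definition}[Yang-Mills eigenmap]
The map $h$ is a Yang-Mills eigenmap with constants $\lambda>0$ and $\mu\ge0$
if
\begin{itemize}
\item[(i)] the pull-back connection on $h^*TS^n$ is Yang-Mills,
\item[(ii)] $|dh|^2\equiv\lambda$,
\item[(iii)] $\sum_vF_{uv}h_v=\mu h_u$ for all $u$.
\end{itemize}
\end{definition}

\begin{proposition}[rigidity]\label{rigid}
A Yang-Mills eigenmap with $\mu>0$ is the restriction of a linear isometric
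embedding $\R^{m+1}\to\R^{n+1}$. Its constants are $\lambda=m$ and $\mu=m-1$.
\end{proposition}

\begin{proof}
At any point, choose the basis so that the $h_u$ are mutually orthogonal and
nonzero exactly for $u\le r$. Then (iii) reads
$(\lambda-|h_u|^2)h_u=\mu h_u$. Hence $|h_u|^2=c:=\lambda-\mu$ for $u\le r$,
which gives
\[
  \lambda=rc,\qquad \mu=(r-1)c .
\]
Thus $c>0$, and the rank $r$ is constant and at least $2$. So
$H:=(\ker dh)^\perp$ is a smooth bundle, and
$\ip{dh\,U}{dh\,V}=c\ip UV$ whenever $U$ or $V$ lies in $H$. Differentiating
this for two sections of $H$, we find
\[
  \ip{h_{uv}}{h_k}=-\ip{h_{kv}}{h_u}\qquad(u,k\le r,\ v\le m).
\]
Let $\Pi$ be the orthogonal projection onto the image of $dh$. We apply the
endomorphism \eqref{div}, which vanishes by (i), to $h_k$. By the last identity
the result is
\begin{equation}\label{key}
  c\,(1+\Pi)h_{kv}=c\,\delta_{kv}\tau-\ip\tau{h_k}h_v
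  \qquad(k\le r,\ v\le m).
\end{equation}

For distinct $k,v\le r$ the left-hand side is symmetric in $k$ and $v$, while
$h_k$ and $h_v$ are linearly independent. Since $r\ge2$, this forces
$\Pi\tau=0$, and \eqref{key} becomes $h_{kv}=\delta_{kv}\tau$. For $v>r$, we
extend $e_v$ to a section $V$ of $\ker dh$ and see that
$h_{vv}=-dh(\nabla_VV)$. Hence $(1-r)\tau=\sum_{v>r}h_{vv}$ lies in the image
of $dh$ and is also orthogonal to it. Therefore $\tau=0$, and $h_{kv}=0$ for
$k\le r$ and all $v$.

In other words, $\nabla_U(dh\,V)=dh(\nabla_UV)$ whenever $U$ or $V$ is a
section of $H$. If both are, it follows that
$F_{UV}(dh\,V)=dh(R(U,V)V)$, where $R$ is the curvature of $S^m$. With $U=e_1$
and $V=e_2$ at the given point, this says $ch_1=h_1$. So $c=1$ and $\lambda=r$.

Finally, $\tau=0$ means that $-\Delta h=|dh|^2h=rh$ for $h$ as a map into
$\R^{n+1}$. The least positive eigenvalue of $-\Delta$ on $S^m$ is $m$, and its
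eigenfunctions are the linear functions. As $0<r\le m$, we conclude that $r=m$
and that $h$ is linear. It preserves unit vectors, so it is isometric.
\end{proof}

\section{The join ansatz}

Let $M:=S^{m_1+m_2+1}$ and $N:=S^{n_1+n_2+1}$. The join of two maps
$h_i:S^{m_i}\to S^{n_i}$ is
\[
  \Phi:M\to N,\qquad
  \Phi(x_1\cos t,\,x_2\sin t):=(h_1(x_1)\cos t,\,h_2(x_2)\sin t),
\]
where $0\le t\le\pi/2$. Over $0<t<\pi/2$ there is an orthogonal splitting
\[
  \Phi^*TN=\R X\oplus E_1\oplus E_2,\qquad
  X:=\partial_t\Phi,\qquad E_i:=h_i^*TS^{n_i}.
\]
Let $\nabla^0$ be the direct sum connection, for which $X$ is parallel and
$E_i$ carries the connection pulled back from $S^{n_i}$. In this notation, the
ansatz of \cite[Section~5]{Ga} is
\begin{equation}\label{ansatz}
  D=\nabla^0+X\wedge\theta,\qquad\theta:=\alpha(t)\,dh_1-\beta(t)\,dh_2 .
\end{equation}
Differentiating sections in $\R^{n_1+n_2+2}$ and projecting onto $\Phi^\perp$
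shows that $(\alpha,\beta)=(\sin,\cos)$ gives the pull-back of the Levi-Civita
connection of $N$.

For eigenmaps with constants $\lambda_i,\mu_i$, the boundary value problem of
\cite{Ga} is
\begin{align}
  \alpha''+(m_2\cot-(m_1-2)\tan)\alpha'
   -\frac{\mu_1}{\cos^2}(\alpha^3-\alpha)
   -\frac{\lambda_2}{\sin^2}\,\alpha\beta^2&=0,\label{ela}\\
  \beta''+((m_2-2)\cot-m_1\tan)\beta'
   -\frac{\mu_2}{\sin^2}(\beta^3-\beta)
   -\frac{\lambda_1}{\cos^2}\,\alpha^2\beta&=0,\label{elb}
\end{align}
\begin{equation}\label{bc}
  \alpha(0)=\beta(\pi/2)=0,\qquad\alpha(\pi/2)=\beta(0)=1 .
\end{equation}
Solutions are understood to be continuous on $[0,\pi/2]$ and smooth in the
interior.

\begin{proposition}[joins of eigenmaps]\label{join}
Let $h_1,h_2$ be Yang-Mills eigenmaps with $\mu_1,\mu_2>0$. Then
$(\alpha,\beta)=(\sin,\cos)$ solves \eqref{ela}--\eqref{bc}, and the
corresponding $D$ is a smooth Yang-Mills connection over all of $M$.
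\end{proposition}

\begin{proof}
The boundary values are correct. The left-hand sides of \eqref{ela} and
\eqref{elb} equal
\[
  (\mu_1-m_1+1)\sin+(m_2-\lambda_2)\frac{\cos^2}{\sin},\qquad
  (\mu_2-m_2+1)\cos+(m_1-\lambda_1)\frac{\sin^2}{\cos},
\]
and vanish by Proposition~\ref{rigid}. By the same proposition, $\Phi$ is the
restriction of the linear isometric embedding $h_1\oplus h_2$. So $\Phi$ is
smooth on $M$ and $\nabla d\Phi=0$. The pull-back connection $D$ is therefore
smooth, and it is Yang-Mills by \eqref{div} applied to $\Phi$.
\end{proof}

\section{Existence of solutions}

From now on $m_1,m_2\ge2$, and $\lambda_1,\lambda_2,\mu_1,\mu_2$ are arbitrary
positive numbers. The first damping condition is
\begin{equation}\tag{D1}
\begin{aligned}
  &m_1\in\{2,3\}\qquad\text{or}\qquad(m_1-3)^2<4\mu_1\qquad\text{or}\\
  &\sqrt{(m_2-1)^2+4\lambda_2}+\sqrt{(m_1-3)^2-4\mu_1}<m_1+m_2-4,
\end{aligned}
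\end{equation}
and (D2) is the same condition with the indices $1$ and $2$ exchanged.

Put $s=\log\tan t$ and $\sigma=\sin^2t=(1+e^{-2s})^{-1}$, and write
$\alpha(t)=A(s)$, $\beta(t)=B(s)$. After multiplication by $\sin^2\cos^2$, the
equations \eqref{ela}, \eqref{elb} become
\begin{equation}\label{sys}
  L_1A=f_1(s,A,B),\qquad L_2B=f_2(s,A,B)\qquad\text{on }\R,
\end{equation}
where $L_i\psi:=\psi''+w_i\psi'$ and
\begin{align*}
  w_1&:=(m_2-1)(1-\sigma)-(m_1-3)\sigma,\\
  w_2&:=(m_2-3)(1-\sigma)-(m_1-1)\sigma,\\
  f_1&:=\lambda_2(1-\sigma)AB^2-\mu_1\sigma A(1-A^2),\\
  f_2&:=\lambda_1\sigma A^2B-\mu_2(1-\sigma)B(1-B^2).
\end{align*}
Replacing $s$ by $-s$, and exchanging $A$ with $B$ and the index $1$ with $2$,
interchanges the two equations. We refer to this as the \emph{symmetry}.

\begin{lemma}[barrier]\label{barrier}
If {\rm(D1)} holds, there is a $C^1$ function $a:\R\to(0,1)$ with
$a(\infty)=1$ which, away from one point, is smooth and satisfies
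$L_1a\ge f_1(s,a,1)$.
\end{lemma}

\begin{proof}
Define $p>0$ by $p^2+(m_2-1)p=\lambda_2$. Then the polynomial
\[
  Q(x):=x^2-(m_1-3)x+\mu_1
\]
is positive on $[0,p]$. This is clear in the first two cases of (D1). In the
third, the first square root equals $2p+m_2-1$, so the inequality says that $p$
is less than the smaller zero of $Q$. Hence we can fix $\delta\in(0,2]$ so
small that
\begin{equation}\label{Q}
  Q(x)\ge5\delta x\qquad\text{for }0\le x\le p+\delta .
\end{equation}
Next fix $s_0\ge0$ with $\lambda_2e^{-2s_0}\le\delta p$, and set
\[
  q(s):=p\min\{1,e^{-\delta(s-s_0)}\},\qquad
  a(s):=\exp\Big(-\int_s^\infty q\Big).
\]
Only the differential inequality needs checking. Since $a'=qa$, we have for
$s\ne s_0$
\begin{equation}\label{ric}
\begin{aligned}
  \frac{L_1a-f_1(s,a,1)}a
  =q'&+(1-\sigma)\big[q^2+(m_2-1)q-\lambda_2\big]\\
     &+\sigma\big[q^2-(m_1-3)q+\mu_1(1-a^2)\big].
\end{aligned}
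\end{equation}
From $\int_s^\infty q\ge q(s)/\delta$ we get
$a^2\le a\le e^{-q/\delta}\le\delta/(q+\delta)$. By \eqref{Q}, the last bracket
is therefore at least
\[
  q\Big(q-(m_1-3)+\frac{\mu_1}{q+\delta}\Big)
  =q\Big(\frac{Q(q+\delta)}{q+\delta}-\delta\Big)\ge4\delta q .
\]
For $s<s_0$ we have $q\equiv p$, and the first two terms on the right of
\eqref{ric} vanish. For $s>s_0$ we have $q'=-\delta q$, $\sigma\ge\frac12$ and
$\lambda_2(1-\sigma)\le\lambda_2e^{-2s}\le\delta q$. So \eqref{ric} is at least
$-\delta q-\delta q+2\delta q=0$.
\end{proof}

By the symmetry, (D2) gives a function $b:\R\to(0,1)$ of the same regularity
with $b(-\infty)=1$ and $L_2b\ge f_2(s,1,b)$.

\begin{lemma}[trapped solution]\label{trap}
If {\rm(D1)} and {\rm(D2)} hold, then \eqref{sys} has a smooth solution with
$a\le A\le1$ and $b\le B\le1$.
\end{lemma}

\begin{proof}
If $W_i$ is a primitive of $w_i$, then
\begin{equation}\label{int}
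  (e^{W_i}\psi')'=e^{W_i}L_i\psi .
\end{equation}
So Dirichlet problems for $L_i$ are uniquely solved by two integrations. We
also get a maximum principle. If a $C^1$ function $\psi$ vanishes at both ends
of an interval and $L_i\psi\ge0$ away from one point, then $e^{W_i}\psi'$ is
nondecreasing, and hence $\psi\le0$.

Write $\hat A:=\max\{a,\min\{A,1\}\}$ and $\hat B:=\max\{b,\min\{B,1\}\}$. For
$j=1,2,\dots$ consider the problem
\[
  L_1A=f_1(s,\hat A,\hat B),\qquad L_2B=f_2(s,\hat A,\hat B),\qquad
  A(\pm j)=B(\pm j)=1
\]
on $[-j,j]$. Its right-hand sides are bounded independently of $(A,B)$.
Inverting $L_1$ and $L_2$ thus turns it into a fixed point problem for a
continuous self-map of the Banach space $C^0([-j,j])^2$ whose image is bounded
in $C^1$, and hence relatively compact. By Schauder's theorem, every such map
has a fixed point $(A,B)$.

On a component of $\{A>1\}$ we would have $L_1(A-1)=f_1(s,1,\hat B)\ge0$. On a
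component of $\{A<a\}$ we would have
\[
  L_1(a-A)\ge f_1(s,a,1)-f_1(s,a,\hat B)\ge0 .
\]
Both contradict the maximum principle. So $a\le A\le1$, and likewise
$b\le B\le1$. In particular $(A,B)$ solves \eqref{sys} on $[-j,j]$.

By the mean value theorem, each of $|A'|$ and $|B'|$ is at most $1$ somewhere
in $[-1,1]$. Then \eqref{int} and \eqref{sys} give $C^2$ bounds on compact
intervals which do not depend on $j$. By Arzel\`a-Ascoli, a subsequence
converges in $C^1_{\rm loc}$ as $j\to\infty$, and by \eqref{sys} also in
$C^2_{\rm loc}$. The limit obeys the same bounds and solves \eqref{sys}, hence
is smooth.
\end{proof}

\begin{lemma}[boundary values]\label{limits}
This solution satisfies $A(\infty)=B(-\infty)=1$ and $A(-\infty)=B(\infty)=0$.
\end{lemma}

\begin{proof}
The barriers give the first two limits. Consequently $f_1(s,A,B)/A\to\lambda_2$
as $s\to-\infty$, so $L_1A\ge\frac12\lambda_2A$ on some half-line
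$(-\infty,T]$. Fix $\varepsilon>0$ with
$\varepsilon^2+\varepsilon\sup|w_1|\le\frac12\lambda_2$. For $\rho>0$, the
function
\[
  \varphi(s):=\frac{\cosh(\varepsilon(s-T+\rho))}{\cosh(\varepsilon\rho)}
\]
satisfies $L_1\varphi\le\frac12\lambda_2\varphi$, and $\varphi=1\ge A$ at both
ends of $[T-2\rho,T]$. At a positive maximum of $A-\varphi$ on this interval we
would have $0\ge L_1(A-\varphi)\ge\frac12\lambda_2(A-\varphi)>0$. Hence
$A(T-\rho)\le1/\cosh(\varepsilon\rho)$, which tends to $0$ as $\rho\to\infty$.
The symmetry gives $B(\infty)=0$.
\end{proof}

We can now state the result. Part (b) is \cite[Theorem~1]{Ga}, and part (a) is
its analytic content for the full range of parameters.

\begin{theorem}\label{main}
Let $m_1,m_2\ge2$, and let $\lambda_1,\lambda_2,\mu_1,\mu_2>0$ satisfy
{\rm(D1)} and {\rm(D2)}.
\begin{itemize}
\item[(a)] The boundary value problem \eqref{ela}--\eqref{bc} has a solution
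with $0<\alpha,\beta\le1$ on $(0,\pi/2)$.
\item[(b)] If $\lambda_i,\mu_i$ are the constants of Yang-Mills eigenmaps
$h_i:S^{m_i}\to S^{n_i}$, then $\Phi^*TN$ carries a smooth Yang-Mills
connection of the form \eqref{ansatz} in which $(\alpha,\beta)$ solves
\eqref{ela}--\eqref{bc}.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Lemmas~\ref{trap} and~\ref{limits}, read in the variable $t$. Part
(b) follows from Proposition~\ref{join}.
\end{proof}

\begin{remark}
The proof of (b) does not use the damping conditions. The proof in \cite{Ga}
finds its solution by minimizing energy. Minimality is not part of the theorem,
and we make no claim about it.
\end{remark}

\section{Examples}

\noindent\textbf{Example 1 (standard immersions).}
For $m,\ell\ge2$, let $h$ be the standard minimal immersion of $S^m$ by
spherical harmonics of degree $\ell$ \cite{dCW}. It satisfies (ii) and (iii),
and \cite[Section~3]{Ga} asserts that it also satisfies (i). It does not. Here
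$\tau=0$, the $h_u$ are orthogonal with $|h_u|^2=c>0$, and the $h_{uv}$ are
normal. So \eqref{div} gives
\[
  \sum_u(\nabla_uF)_{uv}\,h_k=-c\,h_{kv},
\]
which does not vanish identically because $h$ is not totally geodesic. The
argument in \cite{Ga} takes the image of an infinitesimal plane rotation under
the representation to be $\pm h\wedge h_v$, which has rank two. But on the
harmonic polynomials $(x_1\pm ix_2)^\ell$ and $(x_1\pm ix_2)^{\ell-1}x_3$ such
a rotation has four distinct nonzero eigenvalues.

These maps cannot be readmitted by dropping hypothesis (i). For arbitrary smooth
$h_1,h_2$, let $F^i$ be the curvature of $E_i$. Since
$[X\wedge y,X\wedge z]=-y\wedge z$ for $y,z\perp X$, the curvature of
\eqref{ansatz} is
\[
  F^D_{uv}=F^1_{uv}+F^2_{uv}-\theta_u\wedge\theta_v
   +X\wedge\big(dt(u)\,(\partial_t\theta)_v-dt(v)\,(\partial_t\theta)_u\big),
\]
with $\Lambda^2E_1$-component $(1-\alpha^2)F^1_{uv}$. Let $v$ be tangent to
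$S^{m_1}$. The commutator $[X\wedge\theta_u,F^D_{uv}]$ vanishes for
$u=\partial_t$ and lies in $X\wedge(E_1\oplus E_2)$ for $u\perp\partial_t$.
Hence the $\Lambda^2E_1$-component of $\sum_u(D_uF^D)_{uv}$ is
$(1-\alpha^2)\cos^{-2}t$ times the expression \eqref{div} for the map $h_1$. If
$\alpha(0)=0$, then $D$ can be Yang-Mills only if $h_1$ satisfies (i), and the
same reasoning applies to $h_2$. Theorem~\ref{main}(a) does still solve the
boundary value problem for the constants of the standard immersions whenever
(D1) and (D2) hold.

\medskip
\noindent\textbf{Example 2 (a circle factor).}
The map $z\mapsto z^k$ of $S^1$, $k\ne0$, is a flat eigenmap, to which
Proposition~\ref{rigid} does not apply. It leads to the parameters $m_2=1$,
$\lambda_2=k^2$, $\mu_2=0$, which are treated in \cite[Theorem~2]{Ga} by a
separate constrained minimization. Section~4 solves this boundary value problem
as well, assuming only (D1). The construction of $a$ is unchanged. In the
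construction of $b$ the polynomial is $x^2+2x$, which satisfies \eqref{Q} for
$\delta\le\frac25$, and nothing else about it was used.
Lemmas~\ref{trap} and~\ref{limits} then hold with the same proofs.

\begin{thebibliography}{CGG}

\bibitem[CGG]{CGG} W.~Choi, T.~Giletti, J.-S.~Guo: Persistence of species in a
predator-prey system with climate change and either nonlocal or local
dispersal. arXiv:2105.01349.

\bibitem[dCW]{dCW} M.~do Carmo, N.~Wallach: Minimal immersions of spheres into
spheres. \emph{Ann.\ of Math.} 93 (1971), 43--62.

\bibitem[DH]{DH} C.~De Coster, P.~Habets: \emph{Two-point boundary value
problems: lower and upper solutions.} Elsevier, 2006.

\bibitem[Di]{Di} W.-Y.~Ding: Symmetric harmonic maps between spheres.
\emph{Comm.\ Math.\ Phys.} 118 (1988), 641--649.

\bibitem[ER]{ER} J.~Eells, A.~Ratto: \emph{Harmonic maps and minimal immersions
with symmetries.} Ann.\ of Math.\ Studies 130, Princeton University Press,
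1993.

\bibitem[Ga]{Ga} A.~Gastel: Yang-Mills connections of cohomogeneity one on
$SO(n)$-bundles over Euclidean spheres. arXiv:1107.5952.

\bibitem[Pao]{Pao} C.~V.~Pao: \emph{Nonlinear parabolic and elliptic
equations.} Plenum Press, 1992.

\bibitem[PR]{PR} V.~Pettinati, A.~Ratto: Existence and non-existence results
for harmonic maps between spheres. \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\
Sci.} (4) 17 (1990), 273--282.

\bibitem[Sm]{Sm} R.~T.~Smith: Harmonic mappings of spheres. \emph{Amer.\ J.\
Math.} 97 (1975), 364--385.

\end{thebibliography}

\end{document}
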